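\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\MY}{\mathcal{Y}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof for CI ideals with hidden variables]
{Conditional independence ideals with hidden variables:\\
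a short proof of the prime decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke, Mohammadi and Rauh found the minimal primes of a determinantal ideal
that expresses the intersection axiom in the presence of a hidden variable.
We give a short, self-contained proof of their theorem over any field. After a
monomial substitution, the ideal becomes the product of an ideal of maximal
minors and a squarefree monomial ideal in separate variables, and the
decomposition can be read off. The proof also shows that the ideal is radical.
\end{abstract}

\maketitle

\section{Introduction}

This note is about an ideal $J$ of minors that comes from two conditional
independence (CI) statements, one of which involves a hidden variable. The main
theorem of Clarke, Mohammadi and Rauh \cite{CMR} writes $\sqrt J$ as an
irredundant intersection of explicit prime ideals. We reprove it by factoring
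each rank-one block of the underlying matrix as a column times a row. Every
generator of $J$ then either vanishes or splits into a determinant times a
monomial, and this splitting accounts for all the components.

\subsection{Structure of the paper}

Section~\ref{sec:CI} reviews earlier work, and Section~\ref{sec:ideals} defines
$J$. The results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}. The proofs use no theorem on determinantal ideals from
the literature. Section~\ref{sec:further} applies the same substitution to
minors of smaller size.

\subsection{Conditional independence ideals}\label{sec:CI}

Without hidden variables, CI statements are expressed by $2$-minors. In that
setting Fink \cite{Fink} decomposed the ideal of the intersection axiom and
showed that it is radical. A hidden variable leads to larger minors, and
\cite{CMR} treats the case in which these are maximal minors of certain
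submatrices. The proof there has three parts. Buchberger's criterion is checked
by a case analysis with four tables of initial terms. Primeness is deduced by
repeated localization. The components are then shown to cover the variety by an
induction for square submatrices, followed by a reduction to that case.

Other parameter values are studied in \cite{CMM,ADF}, and an approach through
matroids is developed in \cite{CGMM}. The simplest earlier proof that we know is
due to Alexandersson, Alexandr, Liwski, Mohammadi and Semnani
\cite[Theorem~B]{AAL}. They derive the decomposition from a general theory, in
which configurations of vectors are perturbed into strata defined by flats of
matroids, and the components of the strata are matched with those of auxiliary
varieties. Their Theorem~B concerns the complex variety of $J$, so it does not by
itself say that the listed minors generate prime ideals. The proof below needs no
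strata or perturbations, and it gives the statement about ideals directly.

Our tools are known. The substitution we use is the one that defines Sullivant's
toric fiber product \cite{Sul}. The lifting of generators and Gr\"obner bases
along it goes back to that paper (see also \cite{Shi}), and its effect on primary
decompositions is studied in \cite{EKS}. Choosing one vector for each rank-one
block, as in \cite{AAL}, is its counterpart on points. What we add is the
observation that $J$ is the preimage of a \emph{product} of two ideals in
disjoint sets of variables. We are not aware of an earlier proof that $J$ is
radical in this generality.

\subsection{Ideals of CI statements}\label{sec:ideals}

Fix a field $K$ and integers $k\ge2$ and $2\le\ell\le d$. The grid
$\MY=[k]\times[\ell]$ has rows $R_i=\{i\}\times[\ell]$ and columns
$C_j=[k]\times\{j\}$. We order it by identifying $(i,j)$ with $(j-1)k+i$. Let
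$P=(p_{x,y})_{x\in[d],\,y\in\MY}$ be a matrix of indeterminates and let $R=K[P]$.
We write $P_F$ for the submatrix with columns $F\subseteq\MY$, and $[A|B]$ for
the minor with rows $A$ and columns $B$. Put
\begin{align*}
Q&=\big\la\,\text{$2$-minors of }P_{C_j}: j\in[\ell]\,\big\ra,\\
J&=Q+\big\la\,\text{$\ell$-minors of }P_{R_i}: i\in[k]\,\big\ra .
\end{align*}
This is the ideal $J_{\mathcal X,\Delta}$ of \cite{CMR} for $s=2$ and $t=\ell$.

To see its meaning, read $P$ as the joint distribution of random variables $X$,
$Y_1$, $Y_2$ with $d$, $k$, $\ell$ states, and let $H$ be a hidden variable with
$\ell-1$ states. The statement $X\indep Y_1\mid Y_2$ gives $\rank P_{C_j}\le1$
for all $j$. The statement $X\indep Y_2\mid\{Y_1,H\}$ gives $\rank P_{R_i}<\ell$
for all $i$.

\section{Main results}\label{sec:main}

Let $\MS$ be the family of subsets of $\MY$ that meet every row $R_i$ exactly
once, and let $\MB$ be the family of subsets that meet every column $C_j$ exactly
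once. Put $\ML=\MS\setminus\{C_1,\dots,C_\ell\}$.

\begin{Definition}
For $S\subseteq\MY$, let\footnote{In \cite[Definition~2.1]{CMR} the row index of
the variables in $I_S$ is printed as running up to $\ell$. The proofs there use
all $d$ rows, as we do.}
\[
I_S=Q+\la\,p_{x,y}:x\in[d],\ y\in S\,\ra,
\qquad\text{and let}\qquad
I_0=Q+\la\,\text{$\ell$-minors of }P\,\ra .
\]
\end{Definition}

The next five statements contain Theorems~2.4--2.6, Corollary~2.7 and
Proposition~2.8 of \cite{CMR}. The main one is Theorem~\ref{thm:dec}, which is
stated there for $\sqrt J$ and with the extra assumption $k\le\ell$.

A term order is \emph{diagonal} if the initial term of every minor is the product
along its main diagonal. The lexicographic order that reads the matrix row by
row, used in \cite{CMR}, is an example.

\begin{Theorem}\label{thm:GB}
Fix a diagonal term order. The $2$-minors of the blocks $P_{C_j}$ become a
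Gr\"obner basis
\begin{enumerate}
\item of $I_0$, when we add the minors $[A|B]$ with $|A|=\ell$ and $B\in\MB$;
\item of $I_S$, when we add the variables $p_{x,y}$ with $x\in[d]$ and $y\in S$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:prime}
The ideal $I_0$ is prime, and so is $I_S$ for every $S\subseteq\MY$.
\end{Theorem}

\begin{Theorem}\label{thm:dec}
The ideal $J$ is radical, and its minimal primary decomposition is
\[
J=\sqrt J=I_0\cap\bigcap_{S\in\ML}I_S .
\]
\end{Theorem}

\begin{Corollary}\label{cor:number}
The ideal $J$ has exactly $\ell^k-\ell+1$ minimal primes.
\end{Corollary}

\begin{Proposition}\label{prop:dim}
We have $\dim R/I_0=\ell(k+d)-d-1$, and $\dim R/I_S=\ell(k+d-1)-k$ for $S\in\ML$.
\end{Proposition}

\begin{Example}
The whole argument is visible for $k=2$ and $\ell=d=3$. Here $R_1=\{1,3,5\}$ and
$R_2=\{2,4,6\}$. For column vectors $u_1,u_2,u_3$ and scalars $v_1,\dots,v_6$,
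substitute
\[
P=\big(\,v_1u_1\ \ v_2u_1\ \big|\ v_3u_2\ \ v_4u_2\ \big|\ v_5u_3\ \ v_6u_3\,\big).
\]
This kills $Q$. With $\delta=\det(u_1\,u_2\,u_3)$, the two remaining generators
of $J$ give
\[
\la\,\delta v_1v_3v_5,\ \delta v_2v_4v_6\,\ra
=\la\delta\ra\cap\bigcap_{a\in R_1,\ b\in R_2}\la v_a,v_b\ra .
\]
The preimage of $\la\delta\ra$ is $I_0$, and that of $\la v_a,v_b\ra$ is
$I_{\{a,b\}}$. The pairs $12$, $34$, $56$ give ideals that contain $I_0$, so
seven components remain.
\end{Example}

\section{Proofs of main results}\label{sec:proofs}

Let $U=(u_{x,j})$ be a $d\times\ell$ matrix of indeterminates, and take a further
indeterminate $v_y=v_{i,j}$ for each $y=(i,j)\in\MY$. Let $T=K[U][v_y:y\in\MY]$
and define the $K$-algebra homomorphism
\[
\varphi\colon R\longrightarrow T,\qquad p_{x,(i,j)}\longmapsto u_{x,j}\,v_{i,j}.
\]
Grade $T$ by $\mathbb Z^\ell$, with $\deg u_{x,j}=e_j$ and $\deg v_{i,j}=-e_j$.
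Then $\varphi$ maps into the degree zero part $T_0$, and $\varphi(Q)=0$.

Write $\delta_A$ for the $\ell$-minor of $U$ with rows $A$, and
$v^B=\prod_{y\in B}v_y$. For $|A|=|B|=\ell$ we have
\begin{equation}\label{eq:minor}
\varphi([A|B])=
\begin{cases}
\delta_A\,v^B&\text{if }B\in\MB,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
because in the second case two columns lie in the same block and become
proportional. Let $\dd\subset K[U]$ be the ideal generated by the $\delta_A$, and
define ideals of $T$ by
\[
D=\dd T,\qquad V_S=\la\,v_y:y\in S\,\ra,\qquad M=\la\,v^{R_1},\dots,v^{R_k}\,\ra .
\]
Call a monomial of $R$ \emph{sorted} if it has no factor
$p_{x,(i,j)}\,p_{x',(i',j)}$ with $x<x'$ and $i<i'$.

\begin{Lemma}\label{lem:phi}
The map $\varphi$ sends the sorted monomials bijectively to the monomials of
$T_0$, and it induces an isomorphism $R/Q\cong T_0$. Moreover,
\[
I_0=\varphi^{-1}(D),\qquad I_S=\varphi^{-1}(V_S),\qquad J=\varphi^{-1}(DM).
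\]
\end{Lemma}

\begin{proof}
For each $j$, a monomial of $T_0$ has as many factors $u_{x,j}$ as factors
$v_{i,j}$. A preimage of it is a way of pairing these factors. Exactly one
preimage is sorted, namely the one that pairs the indices $x$ in increasing order
with the indices $i$ in decreasing order. The sorted monomials also span $R/Q$.
Indeed, modulo $Q$ a forbidden factor may be replaced by
$p_{x,(i',j)}\,p_{x',(i,j)}$, and this lowers the sum of the products $xi$ over
all factors of the monomial. So $R/Q\to T_0$ takes a spanning set bijectively to
a basis, and is an isomorphism.

If an ideal of $T$ has homogeneous generators $g$, then its degree zero part is
$\sum_g g\,T_{-\deg g}$. A monomial of degree $-\mathbf 1=(-1,\dots,-1)$ is
divisible by some $v^B$ with $B\in\MB$, and a monomial of degree $e_j$ is
divisible by some $u_{x,j}$. In both cases the quotient lies in $T_0$. Together
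with \eqref{eq:minor}, this gives
\begin{align*}
D\cap T_0&=\sum_A\delta_A\,T_{-\mathbf 1}
  =\sum_{A}\sum_{B\in\MB}\delta_Av^B\,T_0=\varphi(I_0),\\
V_S\cap T_0&=\sum_{(i,j)\in S}v_{i,j}\,T_{e_j}
  =\sum_{(i,j)\in S}\sum_x u_{x,j}v_{i,j}\,T_0=\varphi(I_S),\\
DM\cap T_0&=\sum_{A}\sum_i\delta_Av^{R_i}\,T_0=\varphi(J).
\end{align*}
Each of $I_0$, $I_S$, $J$ contains $Q=\ker\varphi$, so the three formulas follow.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:prime}}]
The ideal $V_S$ is generated by variables, so it is prime. The ideal $\dd$ is
prime by Lemma~\ref{lem:max} below, hence so is its extension $D$ to the
polynomial ring $T$ over $K[U]$. Preimages of prime ideals are prime.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:dec} and Corollary~\ref{cor:number}}]
Write $f\in T$ as $\sum_m f_m\,m$, where $m$ runs over the monomials in the $v_y$
and $f_m\in K[U]$. If $f\in D\cap M$, then every $f_m$ lies in $\dd$, and $f_m=0$
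unless $m\in M$. Hence $D\cap M=DM$. Next, a monomial lies outside $M$ exactly
when it omits some $v_y$ from every row $R_i$, that is, when it lies outside
$V_S$ for some $S\in\MS$. Therefore
\[
DM=D\cap\bigcap_{S\in\MS}V_S .
\]
Taking preimages under $\varphi$ gives $J=I_0\cap\bigcap_{S\in\MS}I_S$. This is
an intersection of primes, so $J$ is radical.

It remains to compare these primes. By \eqref{eq:minor}, we have
$I_0\subseteq I_S$ if and only if every $B\in\MB$ meets $S$. This happens if and
only if $S$ contains a column $C_j$. So the $\ell$ ideals $I_{C_j}$ can be
dropped, while $I_0\not\subseteq I_S$ for $S\in\ML$. The variables in
$I_S=\varphi^{-1}(V_S)$ are exactly the $p_{x,y}$ with $y\in S$, and $I_0$
contains no variable because $\ell\ge2$. All members of $\ML$ have $k$ elements,
so no $I_S$ with $S\in\ML$ is contained in $I_0$ or in another such ideal. The
primes in the theorem are thus pairwise incomparable, and the decomposition is
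minimal. It has $1+|\ML|=1+\ell^k-\ell$ terms.
\end{proof}

We still owe the primeness of $\dd$. This is classical \cite{HE}, and so is the
Gr\"obner basis property of minors \cite{Stu}. We prove both for maximal minors,
so that nothing has to be quoted. The induction on the corner entry is an
elementary form of geometric vertex decomposition \cite{KMY}; compare also
\cite{GMN}.

Call a monomial of $K[U]$ \emph{standard} if it has no factor
$u_{x_1,1}\cdots u_{x_\ell,\ell}$ with $x_1<\dots<x_\ell$. Let $L$ be an
algebraic closure of $K$, and let $Z_{d,\ell}$ be the set of $d\times\ell$
matrices over $L$ of rank less than $\ell$. In the next lemma, $d\ge0$ and
$\ell\ge1$ are arbitrary.

\begin{Lemma}\label{lem:max}
No nonzero linear combination of standard monomials vanishes on $Z_{d,\ell}$.
The ideal $\dd$ consists of all polynomials that vanish on $Z_{d,\ell}$, and it
is prime.
\end{Lemma}

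\begin{proof}
The set $Z_{d,\ell}$ is the image of the affine space
$L^{d\times(\ell-1)}\times L^{(\ell-1)\times\ell}$ under matrix multiplication,
so it is irreducible. The matrices whose first column is a combination of the
others are dense in it, since they include all products in which the last
$\ell-1$ columns of the second factor are independent.

We prove the first claim by induction on $d$. Suppose that $f\ne0$ is a
combination of standard monomials and vanishes on $Z_{d,\ell}$. If $d=0$ or
$\ell=1$, then $f$ is constant, which is absurd. Otherwise write
\[
U=\begin{pmatrix}z&r\\ c&U'\end{pmatrix},\qquad
f=z^a\,g(r,c,U')+(\text{terms of lower degree in }z),
\]
where $z=u_{1,1}$ and $g\neq0$.

\smallskip
\textbf{Case 1.} $a>0$. Take $N\in Z_{d-1,\ell-1}$ and any values of $r$ and $c$.
For every $z\in L\setminus\{0\}$, the matrix
\[
\begin{pmatrix}z&r\\ c&N+z^{-1}cr\end{pmatrix}
\]
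has rank $1+\rank N<\ell$. The value of $f$ on it is therefore the zero Laurent
polynomial in $z$. The coefficient of $z^a$ in this Laurent polynomial is
$g(r,c,N)$. Hence the coefficients of $g$, as a polynomial in $r$ and $c$, vanish
on $Z_{d-1,\ell-1}$. Their monomials are standard for $U'$, because the monomials
of $z^ag$ are standard for $U$ and $a>0$. By induction $g=0$, a contradiction.

\smallskip
\textbf{Case 2.} $a=0$, so $f=g$. Take any $N\in L^{(d-1)\times(\ell-1)}$, any
column $w\in L^{\ell-1}$ and any value of $r$. The matrix
\[
\begin{pmatrix}rw&r\\ Nw&N\end{pmatrix}
\]
has rank less than $\ell$, so $g(r,Nw,N)=0$. The matrices $(Nw\ \,N)$ are dense
in $Z_{d-1,\ell}$. Hence the coefficients of $g$, as a polynomial in $r$, vanish
on $Z_{d-1,\ell}$. Their monomials are standard for $(c\ \,U')$, and again $g=0$
by induction.

\smallskip
For the second claim, the minors $\delta_A$ vanish on $Z_{d,\ell}$. Conversely,
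let $f$ vanish on $Z_{d,\ell}$, and divide it by the $\delta_A$ in a diagonal
order. The remainder is a combination of standard monomials and vanishes on
$Z_{d,\ell}$, so it is zero. Thus $\dd$ is the ideal of an irreducible set, and
it is prime.
\end{proof}

This completes the proof of the main theorem. The two remaining statements follow
from the same two lemmas.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:GB}}]
Let $f$ be the remainder of an element of the ideal on division by the proposed
basis. We must show that $f=0$. The monomials of $f$ are sorted, so they have
distinct images under $\varphi$, and it suffices to show that $\varphi(f)=0$.

(1) Let $m$ be a monomial of $f$. If $u_{x_1,1}\cdots u_{x_\ell,\ell}$ divided
$\varphi(m)$ for some $x_1<\dots<x_\ell$, then $m$ would have a factor
$\prod_jp_{x_j,(i_j,j)}$. This is the initial term of a minor $[A|B]$ with
$B\in\MB$, so it cannot occur. Hence the coefficients of $\varphi(f)$, as a
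polynomial in the $v_y$, are combinations of standard monomials. They lie in
$\dd$ because $\varphi(f)\in D$, so they are zero by Lemma~\ref{lem:max}.

(2) Here $\varphi(f)$ lies in $V_S$ and involves no $v_y$ with $y\in S$, so it is
zero.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:dim}}]
Let $\pp$ be $D$, or $V_S$ with $S\in\ML$. Then $T/\pp$ is a graded domain with
degree zero part $R/\varphi^{-1}(\pp)$. Let $F$ be the fraction field of that
part. In $T/\pp$ the elements $u_{1,1},\dots,u_{1,\ell}$ are nonzero and have
linearly independent degrees, so they are algebraically independent over $F$. For
each $j$ there is some $y_j\in C_j$ with $v_{y_j}\notin\pp$. The identities
\[
v_{i,j}=\varphi(p_{1,(i,j)})/u_{1,j},\qquad u_{x,j}=\varphi(p_{x,y_j})/v_{y_j}
\]
show that the $u_{1,j}$ generate the fraction field of $T/\pp$ over $F$.
Comparing transcendence degrees gives
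$\dim R/\varphi^{-1}(\pp)=\dim T/\pp-\ell$.

Now $\dim T/V_S=(d+k)\ell-k$. A general matrix in $Z_{d,\ell}$ is given uniquely
by its last $\ell-1$ columns and the $\ell-1$ coefficients that express the first
column in terms of them. Hence $\dim T/D=(d+1)(\ell-1)+k\ell$. Subtracting $\ell$
gives both formulas.
\end{proof}

\section{Further questions}\label{sec:further}

A hidden variable with $t-1$ states, where $2\le t\le\ell$, leads to the ideal
\[
J_t=Q+\big\la\,\text{$t$-minors of }P_{R_i}:i\in[k]\,\big\ra .
\]
For $k=2$, its radical and its variety are decomposed in \cite{ADF,AAL}. The map
$\varphi$ shows that in this case one need not pass to the radical. For
$E\subseteq[\ell]$, let $\dd_E\subseteq K[U]$ be generated by the $t$-minors of
$U$ with columns in $E$.

\begin{Proposition}
If $\dd_{E_1}+\dots+\dd_{E_k}$ is radical for all
$E_1,\dots,E_k\subseteq[\ell]$, then $J_t$ is radical. In particular, $J_t$ is
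radical when $k=2$.
\end{Proposition}

\begin{proof}
The ideal $\jj=\varphi(J_t)T$ is generated in degree zero, so
$J_t=\varphi^{-1}(\jj)$ as in Lemma~\ref{lem:phi}. Its generators are the
products of a $t$-minor of $U$ on a set of columns $E$ with a monomial
$\prod_{j\in E}v_{i,j}$. So $\jj$, and hence $\sqrt{\jj}$, is graded by the
exponents of the $v_y$. For $f\in K[U]$ and a monomial $m$ in the $v_y$, we have
$fm\in\jj$ if and only if $f\in\sum_i\dd_{E_i}$, where
$E_i=\{j:v_{i,j}\text{ divides }m\}$. These sets are the same for $m$ and for
$m^n$, so by hypothesis $(fm)^n\in\jj$ implies $fm\in\jj$. Thus $\jj$ and $J_t$
are radical.

For $k=2$, permute the columns of $U$ so that $E_1$ and $E_2$ are intervals.
Seccia \cite[Corollary~2.4]{Sec} proved that, for a sum of ideals of minors on
adjacent columns of a generic matrix, the generating minors form a Gr\"obner
basis in a diagonal order. So $\dd_{E_1}+\dd_{E_2}$ has a squarefree initial
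ideal, and it is radical.
\end{proof}

We leave open for which $k\ge3$ and $3\le t<\ell$ the ideal $J_t$ is radical. It
would also be interesting to allow the blocks $P_{C_j}$ to have rank greater than
one. The grading of $T$ would then have to be replaced by the action of a product
of general linear groups.

\begin{thebibliography}{CGMM21}

\bibitem[AAL$^+$26]{AAL}
P.~Alexandersson, Y.~Alexandr, E.~Liwski, F.~Mohammadi and P.~Semnani,
\emph{Decomposing determinantal varieties from statistics via matroid theory},
arXiv:2601.15128.

\bibitem[ADF$^+$25]{ADF}
Y.~Alexandr, K.~Dawson, H.~Friedman, F.~Mohammadi, P.~Semnani and T.~Yu,
\emph{Decomposing conditional independence ideals with hidden variables},
arXiv:2505.02404.

\bibitem[CGMM21]{CGMM}
O.~Clarke, K.~Grace, F.~Mohammadi and H.~J.~Motwani,
\emph{Matroid stratifications of hypergraph varieties, their realization spaces,
and discrete conditional independence models}, arXiv:2103.16550.

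\bibitem[CMM20]{CMM}
O.~Clarke, F.~Mohammadi and H.~J.~Motwani,
\emph{Conditional probabilities via line arrangements and point configurations},
arXiv:2011.02450.

\bibitem[CMR20]{CMR}
O.~Clarke, F.~Mohammadi and J.~Rauh,
\emph{Conditional independence ideals with hidden variables},
Adv. in Appl. Math. \textbf{117} (2020); arXiv:1901.03059.
Statement numbers refer to the arXiv version.

\bibitem[EKS14]{EKS}
A.~Engstr\"om, T.~Kahle and S.~Sullivant,
\emph{Multigraded commutative algebra of graph decompositions},
J. Algebraic Combin. \textbf{39} (2014); arXiv:1102.2601.

\bibitem[Fin11]{Fink}
A.~Fink,
\emph{The binomial ideal of the intersection axiom for conditional probabilities},
J. Algebraic Combin. \textbf{33} (2011), 455--463.

\bibitem[GMN13]{GMN}
E.~Gorla, J.~C.~Migliore and U.~Nagel,
\emph{Gr\"obner bases via linkage},
J. Algebra \textbf{384} (2013); arXiv:1008.5314.

\bibitem[HE71]{HE}
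M.~Hochster and J.~A.~Eagon,
\emph{Cohen--Macaulay rings, invariant theory, and the generic perfection of
determinantal loci}, Amer. J. Math. \textbf{93} (1971), 1020--1058.

\bibitem[KMY09]{KMY}
A.~Knutson, E.~Miller and A.~Yong,
\emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux},
J. Reine Angew. Math. \textbf{630} (2009), 1--31.

\bibitem[Sec22]{Sec}
L.~Seccia,
\emph{Knutson ideals of generic matrices},
Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:2101.06496.

\bibitem[Shi10]{Shi}
T.~Shibuta,
\emph{Gr\"obner bases of contraction ideals}, arXiv:1010.5768.

\bibitem[Stu90]{Stu}
B.~Sturmfels,
\emph{Gr\"obner bases and Stanley decompositions of determinantal rings},
Math. Z. \textbf{205} (1990), 137--144.

\bibitem[Sul07]{Sul}
S.~Sullivant,
\emph{Toric fiber products},
J. Algebra \textbf{316} (2007), 560--577.

\end{thebibliography}

\end{document}
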